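\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}
\newcommand{\tkap}{\widetilde\kappa}
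\newcommand{\gr}{\mathrm{gr}}
\newcommand{\R}{\mathrm R}

\title{Optimal Annihilators for Classifying Maps of Rack Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rack of finite type $t$ with $m$ orbits, and let $c\colon BX\to K(\As(X),1)$ be its classifying map. For $n\ge2$, Nosaka showed that $tc_{n*}=0$ if $m=1$, and that $t^{n-1}c_{n*}$ always vanishes on torsion classes. We lower the second constant to $t^{\min(n-1,m)}$, prove that $t^mc_{n*}=0$ on all classes when $n>m$, and show that $t^{\min(n,m)}$ annihilates all torsion in the image of $c_{n*}$. Each of these constants is attained by a finite quandle, for every $t$, every finite $m$, and every degree in its range. More generally, we determine the optimal constants when the order of the right translations is prescribed on each orbit separately.
\end{abstract}

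\section{Introduction}

The homology of a rack maps canonically to the homology of its associated group, and in this way group cocycles give rise to rack cocycles and to invariants of knots \cite{Kabaya}. In this paper we find the best possible annihilators for the torsion in the image of this map, in terms of the orders of the right translations.

Recall that a \emph{rack} is a set $X$ with an operation $\lhd$ whose right translations $R_y\colon x\mapsto x\lhd y$ are automorphisms of $(X,\lhd)$. It is a \emph{quandle} if, in addition, $x\lhd x=x$ for all $x$. The associated group
\[
 \As(X)=\bigl\langle e_x\ (x\in X)\bigm| e_y^{-1}e_xe_y=e_{x\lhd y}\bigr\rangle
\]
acts on $X$ by $x\cdot e_y=x\lhd y$, and $e_{x\cdot g}=g^{-1}e_xg$. Let $X_\lambda$, $\lambda\in\OO(X)$, be the orbits; a rack with one orbit is \emph{connected}. The rack space $BX$ of Fenn--Rourke--Sanderson \cite{FRS} has fundamental group $\As(X)$, and its homology is the rack homology of $X$. Its classifying map $c\colon BX\to K(\As(X),1)$ therefore gives homomorphisms of integral homology groups
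\[
 c_{n*}\colon H_n^\R(X)\longrightarrow H_n^{\gr}(\As(X)).
\]

The rack $X$ has \emph{finite type} $t$ if $t$ is the least positive integer with $R_y^t=\operatorname{id}_X$ for all $y$. Nosaka proved that $tc_{n*}=0$ for connected quandles and $n=2,3$, and raised the question of higher degrees and of nonconnected quandles \cite[\S6]{NosakaAdjoint}. In \cite[Theorem~1.1]{NosakaType} he obtained $tc_{n*}=0$ for all connected racks and all $n\ge2$, together with $t^{n-1}c_{n*}=0$ on $\Tor H_n^\R(X)$ for arbitrary racks. To our knowledge these are the best bounds available. The later papers \cite{NosakaLoop,SakiFaghihi}, on loop space models and on the exponent of $\Tor H_n^\R(X)$ itself, concern connected quandles.

The optimal bounds depend on the orbits individually. The order of $R_x$ is the same for all $x\in X_\lambda$. We denote it by $t_\lambda$ and call it the \emph{type of the orbit}. For a finite subset $S\subset\OO(X)$ and for $k\ge0$, put
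\[
 t_S=\prod_{\lambda\in S}t_\lambda,
 \qquad
 D_k=\lcm\{\,t_S\mid S\subset\OO(X),\ |S|\le k\,\}.
\]
Then $D_1=t$. If $X$ has $m\le\infty$ orbits, then $D_k$ divides $t^{\min(k,m)}$, with equality when every orbit has type $t$.

\begin{theorem}[Main theorem]
\label{thm:main}
Let $X$ be a rack of finite type $t$ with $m\le\infty$ orbits, and let $n\ge2$.
\begin{enumerate}[label=(\arabic*)]
\item The group $c_{n*}(\Tor H_n^\R(X))$ is annihilated by $D_{n-1}$, and hence by $t^{\min(n-1,m)}$.
\item The group $\Tor(\Img c_{n*})$ is annihilated by $D_n$, and hence by $t^{\min(n,m)}$.
\item If $n>m$, then $\Img c_{n*}$ is annihilated by $\prod_\lambda t_\lambda$, and hence by $t^m$.
\end{enumerate}
\end{theorem}

Nosaka's theorem for connected racks is the case $m=1$ of (3), and his torsion bound follows from (1). For a rack with finitely many orbits, the new constants remain bounded as $n$ grows. Our second theorem says that none of them can be improved, even for finite quandles.

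\begin{theorem}[Optimality]
\label{thm:sharp}
Let $n\ge2$, and let $t_1,\ldots,t_m$ be arbitrary positive integers.
\begin{enumerate}[label=(\arabic*)]
\item There is a finite quandle $X$ with exactly $m$ orbits, of types $t_1,\ldots,t_m$, such that $c_{n*}(\Tor H_n^\R(X))$ has exponent exactly $D_{n-1}$.
\item For each $S\subset\{1,\ldots,m\}$ with $|S|\le n$, there is a finite quandle with exactly $m$ orbits, of types $t_1,\ldots,t_m$, such that $\Img c_{n*}$ contains an element of order $t_S$.
\end{enumerate}
Consequently, $D_{n-1}$, $D_n$ and $\prod_\lambda t_\lambda$ are the least positive integers for which the respective parts of Theorem~\ref{thm:main} hold for all finite quandles with these orbit types.
\end{theorem}

For example, if $X$ has type $2$ and two orbits, then $4c_{n*}=0$ for all $n\ge3$. The earlier bound was $2^{n-1}$ and applied only to torsion classes. In each of these degrees there is a finite quandle of this kind for which $2c_{n*}$ is nonzero on a torsion class. Thus the nonconnected case of Nosaka's question has a negative answer even after restriction to torsion, and the two theorems give the statement that replaces it.

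The proof of Theorem~\ref{thm:main} starts from Nosaka's decomposition of rack homology by the orbit of the first coordinate. We show that, on each summand, $c_{n*}$ is a Pontryagin product with a generator $e_x$, formed in the centralizer of $e_x$. This yields the homological form of his edge-replacement identity. It also shows that, when the identity is iterated, every term in which an orbit is repeated vanishes.

Most of the work lies in Theorem~\ref{thm:sharp}. We first construct homology classes of the required order in certain infinite groups, together with cohomology classes that detect them. We then enlarge these groups by amalgamation until $m$ conjugacy classes generate them, and pass to a quotient in which these conjugacy classes are finite. The detecting class survives both steps. The use of amalgams to control homology is in the spirit of Kan--Thurston \cite{KanThurston}, and the passage to a quotient is an instance of Serre's notion of a good group \cite[Chapter~I, \S2.6]{SerreGalois}.

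Section~2 sets up the chain-level products. Section~3 proves the iterated identity, from which Theorem~\ref{thm:main} is deduced in Section~4. Section~5 develops the construction of finite quandles, and Section~6 applies it to prove Theorem~\ref{thm:sharp}. Section~7 records two consequences, one of which concerns $H_2^{\gr}(\As(X))$.

\section{Chain algebras and a chain model for the classifying map}

The material of this section is known. Subsection~\ref{subsec:shuffle} recalls the shuffle and Pontryagin products, and Subsection~\ref{subsec:rack-algebra} describes the classifying map by a homomorphism of differential graded algebras.

\subsection{Shuffles and Pontryagin products}
\label{subsec:shuffle}

For a group $G$, let $\tB_k(G)=\ZZ[G^{k+1}]$ be the homogeneous bar resolution, with basis $\langle g_0,\ldots,g_k\rangle$. Let $\varpi$ be the projection onto $B_*(G)=\ZZ\otimes_{\ZZ G}\tB_*(G)$. The Eilenberg--Zilber shuffle, followed by coordinatewise multiplication, defines an associative product $\diamond$ on $\tB_*(G)$ that satisfies the Leibniz rule; see \cite[\S3.1]{NosakaType}. The degree-zero part of this algebra is $\ZZ G$, and $B_*(G)$ is a right differential graded module over it. For $[g]:=\langle1,g\rangle$ we have
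\begin{equation}
 \partial[g]=g-1,
 \qquad
 [g]\diamond h=h\diamond[h^{-1}gh]
 \qquad(g,h\in G).
 \label{eq:edge}
\end{equation}

The multiplication homomorphism $Z(G)\times G\to G$ makes $H_*^{\gr}(G)$ a graded module over the exterior algebra $\Lambda^*Z(G)$ \cite[Chapter~V, \S\S5--6]{Brown}. We write this Pontryagin product as $s\wedge y$. In particular,
\[
 s^k\wedge y=k\,(s\wedge y),\qquad s\wedge s\wedge y=0,\qquad s\wedge s'\wedge y=-s'\wedge s\wedge y.
\]
More generally, suppose that $a_1,\ldots,a_k$ commute with one another and with a subgroup $H\subset G$, and let $\beta\in H_j^{\gr}(H)$. Then $a_1\wedge\cdots\wedge a_k\wedge\beta\in H_{k+j}^{\gr}(G)$ denotes the product formed in $\langle a_1,\ldots,a_k,H\rangle$ and pushed forward to $G$. If $\beta$ is represented by $\varpi V$ with $V\in\tB_j(H)$, then this class is represented by
\[
 \varpi\bigl([a_1]\diamond\cdots\diamond[a_k]\diamond V\bigr).
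\]
These products are natural under group homomorphisms. We use the same letter for a group element and for its class in $H_1^{\gr}$.

\subsection{The chain algebra of a rack}
\label{subsec:rack-algebra}

Let $X$ be a rack and $G=\As(X)$. The cellular chain group $\tC_n$ of the universal cover of $BX$ is the free left $\ZZ G$-module on the tuples $\mathbf x=(x_1,\ldots,x_n)\in X^n$, with boundary
\[
 \partial\mathbf x=\sum_{i=1}^n(-1)^{i-1}
 \Bigl(e_{x_i}(x_1\lhd x_i,\ldots,x_{i-1}\lhd x_i,x_{i+1},\ldots,x_n)
 -(x_1,\ldots,\widehat{x_i},\ldots,x_n)\Bigr).
\]
The rack complex is $C_*^\R(X)=\ZZ\otimes_{\ZZ G}\tC_*$. In this complex the term with $i=1$ vanishes. We have $H_0^\R(X)=\ZZ$ and $H_1^\R(X)=\ZZ[\OO(X)]$.

Clauwens's product $(g\mathbf x)(h\mathbf y)=gh\,(\mathbf x\cdot h,\mathbf y)$, in which $h$ acts diagonally on $\mathbf x$, makes $\tC_*$ a differential graded algebra and $C_*^\R(X)$ a right module over it \cite[\S2]{Clauwens}. The boundary is the derivation with $\partial(x)=e_x-1$. By~\eqref{eq:edge}, the formula
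\[
 \tkap\bigl(g\,(x_1,\ldots,x_n)\bigr)=g\diamond[e_{x_1}]\diamond\cdots\diamond[e_{x_n}]
\]
defines a homomorphism of differential graded algebras $\tkap\colon\tC_*\to\tB_*(G)$. It is equivariant and preserves augmentations, so the induced map $\kappa\colon C_*^\R(X)\to B_*(G)$ represents $c_*$. This is Kabaya's chain map \cite[\S8.4]{Kabaya}, in the shuffle form of \cite[Lemma~3.4]{NosakaType}. The conventions of \cite{NosakaType} differ from ours by a factor $(-1)^n$ in $c_{n*}$, which does not affect the theorems.

\section{The iterated edge-replacement identity}

Let $X$ be a rack and $G=\As(X)$. In Subsection~\ref{subsec:centralizer} we factor the classifying map through the homology of centralizers. In Subsection~\ref{subsec:iteration} we derive two identities from this factorization and iterate them.

\subsection{Factorization through centralizers}
\label{subsec:centralizer}

For $n\ge1$, let $C_n^{\R,\lambda}(X)$ be spanned by the tuples with $x_1\in X_\lambda$. As in \cite[\S4]{NosakaType}, these groups form subcomplexes, and
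\[
 H_n^\R(X)=\bigoplus_{\lambda\in\OO(X)}H_n^{\R,\lambda}(X)\qquad(n\ge1).
\]
The map $p(x_1,\ldots,x_n)=(x_2,\ldots,x_n)$ anticommutes with the boundary and induces $p_*\colon H_n^\R(X)\to H_{n-1}^\R(X)$.

The next lemma is a group-homological version of the degree shift of Fenn--Rourke--Sanderson \cite[Theorem~5.14]{FRS}. For the use of Pontryagin products of degree two in the study of associated groups, see Ishikawa \cite{Ishikawa}.

\begin{lemma}
\label{lem:centralizer}
Let $x\in X_\lambda$, put $a=e_x$, and let $\iota\colon H\to G$ be the inclusion of the centralizer of $a$. For every $n\ge1$ and $\alpha\in H_n^{\R,\lambda}(X)$, there is $\beta\in H_{n-1}^{\gr}(H)$ such that
\[
 c_{n*}(\alpha)=a\wedge\beta,
 \qquad
 c_{n-1,*}(p_*\alpha)=\iota_*\beta.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the conjugacy class of $a$, regarded as a right $G$-set, and put $W_*=\ZZ[Y]\otimes_{\ZZ G}\tB_*(G)$. Define
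\[
\begin{aligned}
 \theta&\colon C_n^{\R,\lambda}(X)\to W_{n-1},&\qquad \theta(x_1,\ldots,x_n)&=e_{x_1}\otimes\tkap(x_2,\ldots,x_n),\\
 \nu&\colon W_k\to B_k(G),& \nu(b\otimes V)&=\varpi V,\\
 \Sigma&\colon W_k\to B_{k+1}(G),& \Sigma(b\otimes V)&=\varpi([b]\diamond V).
\end{aligned}
\]
The map $\nu$ is a chain map. The second identity in~\eqref{eq:edge} shows that $\Sigma$ is well defined. Since $\varpi((b-1)\diamond V)=0$, the Leibniz rule gives $\partial\Sigma=-\Sigma\partial$. Also $\partial\theta=-\theta\partial$, because $e_{x_1}\otimes e_{x_i}V=e_{x_1\lhd x_i}\otimes V$ and the term with $i=1$ in the rack boundary is zero. By construction,
\[
 \Sigma\theta=\kappa,\qquad \nu\theta=\kappa p.
\]

Since $Y\cong H\backslash G$, Shapiro's lemma shows that the chain map $B_*(H)\to W_*$, $\varpi V\mapsto a\otimes V$, is a quasi-isomorphism. Hence $\theta_*\alpha$ is represented by $a\otimes V$, where $V\in\tB_{n-1}(H)$ and $\varpi V$ is a cycle of $B_*(H)$. Let $\beta$ be the class of this cycle. Applying $\Sigma$ and $\nu$ to $a\otimes V$ gives the two formulas.
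\end{proof}

\subsection{Iteration over distinct orbits}
\label{subsec:iteration}

Suppose now that $X$ has finite type. For $x\in X_\lambda$, the element $s_\lambda=(e_x)^{t_\lambda}$ acts trivially on $X$. It therefore commutes with all generators of $G$. The elements $e_x$ with $x\in X_\lambda$ are conjugate, so $s_\lambda$ does not depend on $x$.

\begin{lemma}
\label{lem:two-identities}
For $n\ge1$ and $\alpha\in H_n^{\R,\lambda}(X)$,
\begin{align}
 t_\lambda\,c_{n*}(\alpha)&=s_\lambda\wedge c_{n-1,*}(p_*\alpha),
 \label{eq:replacement}\\
 s_\lambda\wedge c_{n*}(\alpha)&=0.
 \label{eq:repetition}
\end{align}
\end{lemma}

\begin{proof}
Take $a$, $H$ and $\beta$ as in Lemma~\ref{lem:centralizer}. In $H_*^{\gr}(H)$ we have $t_\lambda(a\wedge\beta)=s_\lambda\wedge\beta$ and $s_\lambda\wedge a\wedge\beta=t_\lambda(a\wedge a\wedge\beta)=0$. Since $s_\lambda$ is central in $G$, the map $\iota_*$ commutes with multiplication by $s_\lambda$, and both identities follow.
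\end{proof}

Equation~\eqref{eq:replacement} is the homological form of the edge-replacement identity \cite[Proposition~3.5]{NosakaType}, with $t_\lambda$ in place of $t$.

Let $p_\lambda\colon H_n^\R(X)\to H_{n-1}^\R(X)$ be the projection onto the $\lambda$-summand followed by $p_*$. Let $\mathcal W_k$ be the set of sequences $w=(\lambda_1,\ldots,\lambda_k)$ of \emph{pairwise distinct} orbits, and put
\[
 t_w=t_{\lambda_1}\cdots t_{\lambda_k},\qquad
 s_w=s_{\lambda_1}\wedge\cdots\wedge s_{\lambda_k},\qquad
 p_w=p_{\lambda_k}\circ\cdots\circ p_{\lambda_1}.
\]
For a given class $\alpha$, only finitely many $p_w\alpha$ are nonzero.

\begin{proposition}[Iterated edge replacement]
\label{prop:iterated}
Let $0\le k\le n$, and let $D$ be a multiple of $D_k$. For every $\alpha\in H_n^\R(X)$,
\begin{equation}
 D\,c_{n*}(\alpha)=\sum_{w\in\mathcal W_k}\frac{D}{t_w}\;s_w\wedge c_{n-k,*}(p_w\alpha).
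 \label{eq:iterated}
\end{equation}
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. Assume the assertion for some $k<n$, and let $D$ be a multiple of $D_{k+1}$, hence of $D_k$. Fix $w\in\mathcal W_k$ and write $p_w\alpha=\sum_\mu\gamma_\mu$ with $\gamma_\mu\in H_{n-k}^{\R,\mu}(X)$. If $\mu$ occurs in $w$, then $s_w\wedge c_{n-k,*}(\gamma_\mu)=0$ by~\eqref{eq:repetition}. Otherwise $w'=(w,\mu)$ belongs to $\mathcal W_{k+1}$, the integer $t_{w'}=t_wt_\mu$ divides $D$, and~\eqref{eq:replacement} gives
\[
 \frac{D}{t_w}\,s_w\wedge c_{n-k,*}(\gamma_\mu)
 =\frac{D}{t_{w'}}\,s_{w'}\wedge c_{n-k-1,*}(p_{w'}\alpha).
\]
Summing over $w$ and $\mu$ proves the assertion for $k+1$.
\end{proof}

\section{Proof of the main theorem}

The three parts of Theorem~\ref{thm:main} are the cases $k=n-1$, $k=n$ and $k=m+1$ of Proposition~\ref{prop:iterated}. Let $A=\ZZ[\OO(X)]$, with basis $(u_\lambda)$. The abelianization map $\varepsilon_X\colon G\to A$ sends $e_x$ to $u_\lambda$ for $x\in X_\lambda$, and $H_n^{\gr}(A)=\Lambda^nA$ is free abelian.

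\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $\alpha$ be a torsion class. For $w\in\mathcal W_{n-1}$, the class $p_w\alpha$ is a torsion element of the free abelian group $H_1^\R(X)$, and so is zero. Thus~\eqref{eq:iterated} gives $D_{n-1}c_{n*}(\alpha)=0$.

(2) For $w=(\lambda_1,\ldots,\lambda_n)\in\mathcal W_n$, put $u_w=u_{\lambda_1}\wedge\cdots\wedge u_{\lambda_n}$. The integer $p_w\alpha\in H_0^\R(X)$ is the sum of the coefficients, in a cycle representing $\alpha$, of the tuples in $X_{\lambda_1}\times\cdots\times X_{\lambda_n}$. The definition of $\kappa$ therefore gives
\[
 (\varepsilon_X)_*c_{n*}(\alpha)=\sum_{w\in\mathcal W_n}(p_w\alpha)\,u_w,
\]
as in \cite[Proposition~5.1]{NosakaType}. A permutation of $w$ multiplies $u_w$ and $s_w$ by the same sign. Hence there is a homomorphism $\tau\colon\Lambda^nA\to H_n^{\gr}(G)$ with $\tau(u_w)=(D_n/t_w)s_w$, and~\eqref{eq:iterated} for $k=n$ becomes
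\begin{equation}
 D_n\,c_{n*}=\tau\circ(\varepsilon_X)_*\circ c_{n*}.
 \label{eq:factorization}
\end{equation}
If $c_{n*}(\alpha)$ is torsion, then its image in $\Lambda^nA$ vanishes, and so $D_nc_{n*}(\alpha)=0$.

(3) If $n>m$, we may take $k=m+1$. Then $\mathcal W_k$ is empty and $D_k=\prod_\lambda t_\lambda$.
\end{proof}

The argument uses only the centrality of the elements $s_\lambda$. Theorem~\ref{thm:main} thus remains true if $t_\lambda$ is replaced by the order of $e_x$ in $G/Z(G)$, for $x\in X_\lambda$.

\section{Finite quandles from marked groups}

This section prepares the examples. Subsection~\ref{subsec:marked} introduces a class of groups that give finite quandles with prescribed orbit types, and exhibits homology classes of these groups that come from rack homology. Subsection~\ref{subsec:group-lemmas} contains two lemmas on groups. In Subsection~\ref{subsec:realization} we use them to construct such groups while retaining a given cohomology class.

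Fix positive integers $t_1,\ldots,t_m$, not all equal to $1$, and let $A=\ZZ^m$ have basis $u_1,\ldots,u_m$.

\subsection{Marked groups and their rack cycles}
\label{subsec:marked}

A \emph{marked group} is a group $\Gamma$ with a homomorphism $\varepsilon\colon\Gamma\to A$ and elements $x_1,\ldots,x_m$ such that
\begin{enumerate}[label=(\roman*)]
\item $\varepsilon(x_\lambda)=u_\lambda$, and $s_\lambda:=x_\lambda^{t_\lambda}$ is central, for every $\lambda$;
\item $N:=\Ker\varepsilon$ is finitely generated and virtually free (possibly finite).
\end{enumerate}
A morphism of marked groups is a homomorphism that preserves $\varepsilon$ and the $x_\lambda$. By (i), the central subgroup $L=\langle s_1,\ldots,s_m\rangle$ is free abelian of rank $m$ and meets $N$ trivially. The product $N\times L$ is the kernel of the map from $\Gamma$ onto the finite group
\[
 Q=\ZZ/t_1\oplus\cdots\oplus\ZZ/t_m.
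\]
Thus $N$ embeds with finite index in $\Gamma/L$. Condition (ii) consequently holds whenever $\Gamma/L$ is the fundamental group of a finite graph of finite groups, since such a group is finitely generated and virtually free \cite[Chapter~II, \S2.6]{SerreTrees}.

A marked group $P$ is \emph{reduced} if $N$ is finite, the conjugates of the $x_\lambda$ generate $P$, and each $x_\lambda$ has order exactly $t_\lambda$ in $P/Z(P)$. In this case let $X=X(P)$ be the union of the conjugacy classes of $x_1,\ldots,x_m$, with $x\lhd y=y^{-1}xy$. The class of $x_\lambda$ lies in the finite set $\varepsilon^{-1}(u_\lambda)$, and $X$ generates $P$. Hence $X$ is a finite quandle with exactly $m$ orbits, of types $t_1,\ldots,t_m$.

The surjection $\eta\colon\As(X)\to P$, $e_x\mapsto x$, satisfies $\varepsilon\eta=\varepsilon_X$ and $x\cdot g=\eta(g)^{-1}x\,\eta(g)$. The subgroup $\eta^{-1}(Z(P))$ acts trivially on $X$ and is therefore central. It has finite index, so the commutator subgroup $\Ker\varepsilon_X$ of $\As(X)$ is finite by Schur's theorem \cite[10.1.4]{Robinson}.

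\begin{lemma}
\label{lem:product-cycle}
Let $X$ be a rack, $\xi\in C_k^\R(X)$ a cycle, and $H\subset G=\As(X)$ a subgroup with $\xi h=\xi$ for all $h\in H$. Let $j\in\{1,2\}$, and let $V\in\tB_j(H)$ project to a cycle of $B_*(H)$. Then there is a cycle $\xi'\in C_{k+j}^\R(X)$ such that $\kappa(\xi')$ is homologous to $\kappa(\xi)\diamond V$. If $j=1$ and $H$ is finite, then $\xi'$ can be chosen to represent a torsion class.
\end{lemma}

\begin{proof}
Since $H$ fixes $\xi$ and $\tkap$ is multiplicative, we have a commutative square
\[
\begin{array}{ccc}
 \ZZ\otimes_{\ZZ H}\tC_*&\xrightarrow{\ \omega\,\mapsto\,\xi\omega\ }&C_{k+*}^\R(X)\\[3pt]
 {\scriptstyle\tkap}\big\downarrow&&\big\downarrow{\scriptstyle\kappa}\\[3pt]
 \ZZ\otimes_{\ZZ H}\tB_*(G)&\xrightarrow{\ U\,\mapsto\,\kappa(\xi)\diamond U\ }&B_{k+*}(G).
\end{array}
\]
The horizontal maps commute with the boundaries up to the sign $(-1)^k$. The left-hand map represents the classifying map of the covering space of $BX$ with fundamental group $H$. It is thus bijective on $H_1$ and, by Hopf's theorem, surjective on $H_2$ \cite[Chapter~II, \S5]{Brown}. Choose a cycle $\omega$ whose image is homologous to $1\otimes V$, and put $\xi'=\xi\omega$. If $j=1$ and $H$ is finite, then the class of $\omega$ lies in the finite group $H_1^{\gr}(H)$, which proves the last assertion.
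\end{proof}

For $S=\{\lambda_1<\cdots<\lambda_r\}$, we abbreviate $x_{\lambda_1}\wedge\cdots\wedge x_{\lambda_r}$ to $x_S$. The empty set is allowed.

\begin{proposition}[Classes coming from rack homology]
\label{prop:cycles}
Let $P$ be a reduced marked group and $X=X(P)$. Suppose that the elements $x_\lambda$, $\lambda\in S$, commute pairwise, and let $H\subset P$ be their common centralizer.
\begin{enumerate}[label=(\arabic*)]
\item If $k\ge1$ and $h_1,\ldots,h_k\in N\cap Z(P)$, then $x_S\wedge h_1\wedge\cdots\wedge h_k$ is the image under $\eta_*c_*$ of a torsion class.
\item Let $\beta\in H_1^{\gr}(H)$, or let $\beta\in H_2^{\gr}(H)$ be a class whose image in $H_2^{\gr}(P)$ belongs to $\Img\eta_*$. Then $x_S\wedge\beta\in\Img(\eta_*c_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The tuple $\xi=(x_{\lambda_1},\ldots,x_{\lambda_r})$ is a rack cycle because its entries commute. The group $\widetilde H=\eta^{-1}(H)$ fixes each entry. Hence it centralizes the elements $e_{x_\lambda}$, $\lambda\in S$, which themselves belong to $\widetilde H$.

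(1) Choose lifts $\widetilde h_i\in\As(X)$ of the $h_i$. They act trivially on $X$, are central, and lie in the finite group $\Ker\varepsilon_X$. Starting with $\xi$, apply Lemma~\ref{lem:product-cycle} successively to the subgroups $\langle\widetilde h_i\rangle$ and the chains $[\widetilde h_i]$. By centrality, right multiplication by $[\widetilde h_i]$ commutes with the boundary of $B_*(\As(X))$. We therefore obtain a torsion class whose image under $c_*$ is represented by $\kappa(\xi)\diamond[\widetilde h_1]\diamond\cdots\diamond[\widetilde h_k]$. Now apply $\eta_*$.

(2) By Lemma~\ref{lem:product-cycle}, it suffices to lift $\beta$ to the homology of $\widetilde H$. In degree one this is clear. In degree two, the five-term sequence of the central extension $\widetilde H\to H$ shows that the obstruction is the image of $\beta$ under the transgression $H_2^{\gr}(H)\to\Ker\eta$. By naturality, this map factors through the transgression $H_2^{\gr}(P)\to\Ker\eta$, which vanishes on $\Img\eta_*$.
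\end{proof}

\subsection{Two lemmas on groups}
\label{subsec:group-lemmas}

For any group $\Gamma$, write
\[
 \HH^n(\Gamma)=H^n(\Gamma;\QQ/\ZZ)=\Hom\bigl(H_n^{\gr}(\Gamma),\QQ/\ZZ\bigr).
\]
By the Mayer--Vietoris sequence, two classes on the factors of an amalgamated free product extend to a class on the whole group if they agree on the amalgamated subgroup. The following lemma is a variant of the goodness of free groups and surface groups in the sense of \cite[Chapter~I, \S2.6]{SerreGalois}.

\begin{lemma}
\label{lem:good}
Let $N$ be a normal subgroup of $\Gamma$ such that $\Gamma/N$ is free abelian of finite rank. Suppose that $N$ is finitely generated and virtually free, or is the fundamental group of a closed orientable surface of positive genus. Let $\mathcal U$ be the set of finite-index subgroups of $N$ that are normal in $\Gamma$. Then inflation gives an isomorphism
\[
 \varinjlim_{U\in\mathcal U}\HH^n(\Gamma/U)\xrightarrow{\ \cong\ }\HH^n(\Gamma).
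\]
\end{lemma}

\begin{proof}
As $N$ is finitely generated, every finite-index subgroup of $N$ contains a characteristic one of finite index, and so contains a member of $\mathcal U$. We may thus restrict to those $U$ that are free groups or surface groups. For such a $U$ and for $d\ge1$, the subgroup $U_d=[U,U]U^d$ also lies in $\mathcal U$. Restriction to $U_d$ kills $H^1(U;\ZZ/d)$. The ring $H^*(U;\ZZ/d)$ is generated in degree one, so restriction kills $H^q(U;\ZZ/d)$ for all $q>0$. It therefore kills the $d$-torsion subgroup of $\HH^q(U)$, which is the image of $H^q(U;\ZZ/d)$.

Consider the Lyndon--Hochschild--Serre spectral sequences
\[
 E_2^{i,q}(U)=H^i\bigl(\Gamma/U;\HH^q(U)\bigr)\Longrightarrow\HH^{i+q}(\Gamma).
\]
The module $\HH^q(U)$ is the union of its $d$-torsion submodules, because $H_q^{\gr}(U)$ is finitely generated. The group $\Gamma/U$ is virtually free abelian of finite rank, hence of type $FP_\infty$, so its cohomology commutes with direct limits of coefficients \cite[Chapter~VIII, \S\S4--5]{Brown}. For $q>0$, each element of $E_2^{i,q}(U)$ therefore maps to zero in $E_2^{i,q}(U_d)$ for some $d$. The direct limit of the spectral sequences is thus concentrated in the row $q=0$, and the assertion follows.
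\end{proof}

\begin{lemma}
\label{lem:embedding}
Let $E$ be a finite group and $J$ a central subgroup of $E$. There are a cyclic group $C$ and a finite group $K\supset C\times E$ such that $J$ is central in $K$ and the conjugates of $C$ generate $K$.
\end{lemma}

\begin{proof}
Choose a prime $\ell\ge5$ with $\ell\equiv1\pmod{|J|}$. For each character $\chi\colon J\to\FF_\ell^\times$, let $V_\chi$ be the induced representation of $E$. The group $J$ acts on $V_\chi$ by scalars. The sum $\bigoplus_\chi V_\chi$ is the regular representation, which is faithful. Put
\[
 K=\prod_\chi K_\chi,\qquad K_\chi=\SL\bigl(V_\chi\otimes\FF_\ell^{\ell-1}\bigr).
\]
Let $E$ act on the first tensor factors. The determinants are $(\ell-1)$st powers and so equal $1$. This embeds $E$ in $K$, with $J$ central. Let $z\in K$ act on all second tensor factors by a fixed transvection, and put $C=\langle z\rangle$. Then $C$ commutes with $E$. Moreover $C\cap E=1$, since a nontrivial power of a transvection is not a scalar.

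Every proper normal subgroup of $K_\chi$ is central, and $K_\chi/Z(K_\chi)$ is nonabelian simple. The image of $z$ in this quotient is nontrivial. The normal subgroup $[C,K_\chi]$ of $K_\chi$ is therefore not central, and so equals $K_\chi$. Hence the normal closure of $C$ contains every $K_\chi$.
\end{proof}

\subsection{Realization of a cohomology class}
\label{subsec:realization}

\begin{proposition}[Realization]
\label{prop:realization}
Let $\Gamma$ be a marked group and $\varphi\in\HH^n(\Gamma)$. Let $E_1,\ldots,E_r$ $(r\ge1)$ be subgroups of $N$, each finite or infinite cyclic, and let $J\subset\bigcap_jE_j$ be a central subgroup of $\Gamma$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is normally generated by $x_1,\ldots,x_m$ together with $E_1,\ldots,E_r$;
\item the restriction of $\varphi$ to each $E_j\times L$ is zero.
\end{enumerate}
Then there are a reduced marked group $P$, a morphism $f\colon\Gamma\to P$, and a class $\varphi_P\in\HH^n(P)$ such that $f(J)$ is central and $f^*\varphi_P=\varphi$.
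\end{proposition}

\begin{proof}
\emph{Step 1: reduction to finite $N$.}
We claim that every finite-index subgroup of $E_j$ contains $E_j\cap U$ for some $U\in\mathcal U$. Let $F\subset N$ be a free subgroup of finite index. If $E_j$ is finite, any $U\subset F$ will do. If $E_j$ is infinite cyclic, we use M.~Hall's theorem that a finitely generated subgroup of a free group is a free factor of a finite-index subgroup \cite[Chapter~I, \S3]{LyndonSchupp}. It provides a retraction of a finite-index subgroup of $F$ onto $E_j\cap F$, and taking preimages under this retraction proves the claim.

By Lemma~\ref{lem:good}, $\varphi$ is inflated from a class on some $\Gamma/U$. The restriction of this class to $(E_j/(E_j\cap U))\times L$ becomes zero on $E_j\times L$. By Lemma~\ref{lem:good} for the groups $E_j\times L$ and by the claim, we can shrink $U$ so that all these restrictions are themselves zero. The hypotheses then hold for $\Gamma/U$ and the images of $E_j$ and $J$. We may therefore assume that $N$ is finite.

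\smallskip
\emph{Step 2: normal generation.}
For each $j$, choose $K_j\supset C_j\times E_j$ by applying Lemma~\ref{lem:embedding} to $J\subset E_j$. Let $\mathfrak A$ be a nonabelian simple alternating group containing a copy of $Q$ and of each $C_j$. Let $\Gamma$ act on $\mathfrak A$ through $\Gamma\to Q$ and conjugation, and put $\Gamma_1=\mathfrak A\rtimes\Gamma$. Since $N\times L$ acts trivially on $\mathfrak A$, the products $C_j\times E_j\times L$ are subgroups of $\Gamma_1$.

Let $\Gamma_2$ be obtained from $\Gamma_1$ by amalgamating $K_j\times L$ along $C_j\times E_j\times L$, for $j=1,\ldots,r$. Both $L$ and $J$ are central in every factor, and hence in $\Gamma_2$. Extend $\varepsilon$ by zero on $\mathfrak A$ and on the $K_j$. The quotient $\Gamma_2/L$ is the fundamental group of a finite tree of finite groups, so $\Gamma_2$ is a marked group containing $\Gamma$. By (b), the pullback of $\varphi$ along $\Gamma_1\to\Gamma$ vanishes on each $C_j\times E_j\times L$. Together with the zero classes on the groups $K_j\times L$, it extends to a class $\varphi_2\in\HH^n(\Gamma_2)$, whose restriction to $\Gamma$ is $\varphi$.

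Consider the normal closure of the $x_\lambda$ in $\Gamma_2$. Since $Q\ne0$, some $x_\lambda$ acts nontrivially on $\mathfrak A$. The normal closure thus meets $\mathfrak A$ nontrivially, and contains $\mathfrak A$ by simplicity. It then contains each $C_j$, hence each $K_j$, hence each $E_j$, and finally $\Gamma$ by (a). So it is all of $\Gamma_2$.

\smallskip
\emph{Step 3: the reduced quotient.}
By Lemma~\ref{lem:good}, $\varphi_2$ is inflated from a class $\varphi_P$ on $P=\Gamma_2/U$, where $U$ is a torsion-free subgroup of finite index in the kernel of $\varepsilon\colon\Gamma_2\to A$. The finite group $\mathfrak A$ embeds in $P$, and $x_\lambda$ induces on it an automorphism of order $t_\lambda$. Hence $x_\lambda$ has order exactly $t_\lambda$ in $P/Z(P)$, and $P$ is reduced. The composite $f\colon\Gamma\to\Gamma_2\to P$ has the required properties.
\end{proof}

\section{Proof of the optimality theorem}

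Subsection~\ref{subsec:sharp-one} proves Theorem~\ref{thm:sharp}(1), starting from an abelian marked group. For part (2), Subsection~\ref{subsec:two-orbits} constructs a class of degree two involving two orbits, and Subsection~\ref{subsec:sharp-two} adds the remaining orbits. If all $t_\lambda$ equal $1$, the trivial quandle with $m$ elements proves the theorem, so we exclude this case.

\subsection{Images of torsion classes}
\label{subsec:sharp-one}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Put $d=t_1\cdots t_m$, and let $J=(\ZZ/d)^n$ have basis $h_1,\ldots,h_n$. Mark the group $\Gamma=A\times J$ by the projection to $A$ and the elements $x_\lambda=u_\lambda$. Let
\[
 \varepsilon_1,\ldots,\varepsilon_m,\chi_1,\ldots,\chi_n\in H^1(\Gamma;\ZZ/d)
\]
be the coordinate functions dual to $x_1,\ldots,x_m,h_1,\ldots,h_n$. For $S=\{\lambda_1<\cdots<\lambda_r\}$ with $r\le n-1$, put
\[
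 y_S=x_S\wedge h_1\wedge\cdots\wedge h_{n-r}\in H_n^{\gr}(\Gamma).
\]
Let $\varphi_S\in\HH^n(\Gamma)$ be the image of the cup product $\varepsilon_{\lambda_1}\cdots\varepsilon_{\lambda_r}\chi_1\cdots\chi_{n-r}$ under the coefficient map $\ZZ/d\to\QQ/\ZZ$, $1\mapsto1/t_S$. Put $\varphi=\sum_S\varphi_S$. Up to sign, a cup product of $n$ homomorphisms evaluates on $g_1\wedge\cdots\wedge g_n$ as the determinant of their values on the $g_i$. Hence $\varphi_{S'}(y_S)=0$ for $S'\ne S$, and
\[
 \varphi(y_S)=\pm1/t_S.
\]

On $J\times L$, the class $\varepsilon_\lambda$ is $t_\lambda$ times the coordinate function dual to $s_\lambda$. The cup product defining $\varphi_S$ thus restricts to $t_S$ times a class in $H^n(J\times L;\ZZ/d)$. Consequently $\varphi$ vanishes on $J\times L$.

Apply Proposition~\ref{prop:realization} with the single subgroup $E_1=J$, and let $X=X(P)$. By Proposition~\ref{prop:cycles}(1), we have $f_*y_S=\eta_*c_{n*}(\alpha_S)$ for some $\alpha_S\in\Tor H_n^\R(X)$. Since $\varphi_P(f_*y_S)=\pm1/t_S$, the order of $c_{n*}(\alpha_S)$ is a multiple of $t_S$. The exponent of $c_{n*}(\Tor H_n^\R(X))$ is therefore a multiple of $D_{n-1}$. By Theorem~\ref{thm:main}(1), it equals $D_{n-1}$.
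\end{proof}

\subsection{A class of degree two}
\label{subsec:two-orbits}

\begin{lemma}
\label{lem:two-orbits}
Let $t_1,t_2>1$. There is a reduced marked group $P_0$ for the pair $(t_1,t_2)$, with $N_0=\Ker\varepsilon$ and $L_0=\langle s_1,s_2\rangle$, together with classes $\varphi_0\in\HH^2(P_0)$ and $b\in H_2^{\gr}(P_0)$, such that
\begin{enumerate}[label=(\arabic*)]
\item $b=x_1\wedge w_2+x_2\wedge w_1$, where $w_2$ commutes with $x_1$ and $w_1$ commutes with $x_2$;
\item $\varphi_0(b)=1/(t_1t_2)$, and $\varphi_0$ vanishes on $L_0$;
\item $N_0=[P_0,P_0]$, and $b$ lies in the image of $H_2^{\gr}(N_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be free abelian groups with bases $x_1,s_2,w_2$ and $s_1,x_2,w_1$, respectively. Form the amalgamated product $\Gamma=V_1*_LV_2$ over $L\cong\ZZ^2$ by identifying $x_1^{t_1}$ with $s_1$ and $s_2$ with $x_2^{t_2}$. Put $\varepsilon(x_i)=\varepsilon(w_i)=u_i$. The group
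\[
 \Gamma/L=(\ZZ/t_1\times\ZZ)*(\ZZ/t_2\times\ZZ)
\]
is the fundamental group of a finite graph of finite groups, so $\Gamma$ is marked. Define homomorphisms $H_2^{\gr}(V_i)=\Lambda^2V_i\to\QQ/\ZZ$ by
\[
\begin{aligned}
 V_1:&\quad x_1\wedge w_2\mapsto\frac1{t_1t_2},&\quad x_1\wedge s_2&\mapsto0,&\quad s_2\wedge w_2&\mapsto0,\\
 V_2:&\quad s_1\wedge x_2\mapsto\frac1{t_2},& s_1\wedge w_1&\mapsto0,& x_2\wedge w_1&\mapsto0.
\end{aligned}
\]
Both vanish on $s_1\wedge s_2$, so they extend to a class $\varphi\in\HH^2(\Gamma)$.

Put $g_i=w_ix_i^{-1}\in N$. Using $s_i\wedge x_i=0$, we compute
\[
\begin{aligned}
 \varphi(s_1\wedge g_1)&=\varphi(s_1\wedge w_1)=0,&\qquad
 \varphi(s_2\wedge g_1)&=t_2\,\varphi(x_2\wedge w_1)+\varphi(x_1\wedge s_2)=0,\\
 \varphi(s_2\wedge g_2)&=\varphi(s_2\wedge w_2)=0,&
 \varphi(s_1\wedge g_2)&=t_1\,\varphi(x_1\wedge w_2)-\varphi(s_1\wedge x_2)=0.
\end{aligned}
\]
Thus $\varphi$ vanishes on $\langle g_i\rangle\times L$ for $i=1,2$. Since $x_1,x_2,g_1,g_2$ generate $\Gamma$, Proposition~\ref{prop:realization} applies with $E_i=\langle g_i\rangle$ and $J=1$. Let $P_0$ and $\varphi_0$ be the resulting group and class. We keep the notation $w_i$ for the images in $P_0$ and define $b$ by (1). Then (2) holds.

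The abelianization of $P_0$ is generated by $x_1$ and $x_2$, which $\varepsilon$ maps to a basis of $A=\ZZ^2$. Hence $N_0=[P_0,P_0]$. The quotient $P_0/[P_0,N_0]$ is generated by the commuting elements $x_1,w_2$ and by the central image of $N_0$, so it is abelian. It follows that $N_0=[P_0,N_0]$.

In other words, the finite $\ZZ A$-module $M=H_1^{\gr}(N_0)$ satisfies $IM=M$, where $I$ is the augmentation ideal. By Nakayama's lemma, some element of $I$ acts as the identity on $M$. Since $\ZZ A$ is commutative, this element acts on $H_*(A;M)=\Tor_*^{\ZZ A}(\ZZ,M)$ both as the identity and as zero. Hence $H_*(A;M)=0$, and the Lyndon--Hochschild--Serre spectral sequence gives an exact sequence
\[
 H_2^{\gr}(N_0)\longrightarrow H_2^{\gr}(P_0)\xrightarrow{\ \varepsilon_*\ }\Lambda^2A.
\]
As $\varepsilon_*b=u_1\wedge u_2+u_2\wedge u_1=0$, this proves (3).
\end{proof}

\subsection{Torsion in the image}
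\label{subsec:sharp-two}

We now represent $b$ by a class on a finite group, and adjoin further marked elements that commute with this finite group.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
If $|S|<n$, or if $t_\lambda=1$ for some $\lambda\in S$, then $t_S$ divides $D_{n-1}$ and part (1) applies. After renumbering, we may therefore assume that $S=\{1,\ldots,n\}$ and $t_1,t_2>1$. Put $T=\{3,\ldots,n\}$, which may be empty, and take $P_0,\varphi_0,b$ from Lemma~\ref{lem:two-orbits}.

\smallskip
\emph{Step 1: dividing $\varphi_0$ by $t_T$.}
Every second homology class of a group is represented by a closed oriented surface of positive genus. By Lemma~\ref{lem:two-orbits}(3), there are thus a surface group $\pi$ and a homomorphism $\pi\to N_0$ such that the fundamental class maps to $b$ in $H_2^{\gr}(P_0)$. Consider the element of $\HH^2(\pi)$ with value $1/t_S$ on the fundamental class. Its multiple by $t_T$ is the pullback of $\varphi_0$. By Lemma~\ref{lem:good} with $\Gamma=N=\pi$, this element and this equality descend to a finite quotient $E$ of $\pi$ through which $\pi\to N_0$ factors. We obtain $\rho\colon E\to N_0\subset P_0$ and classes $\beta\in H_2^{\gr}(E)$, $\psi\in\HH^2(E)$ with
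\begin{equation}
 \rho_*\beta=b,\qquad \psi(\beta)=1/t_S,\qquad t_T\,\psi=\rho^*\varphi_0.
 \label{eq:division}
\end{equation}

\smallskip
\emph{Step 2: the marked group.}
Embed $E$ in $K=\SL_k(\FF_2)$ for some $k\ge5$. This group satisfies $H_1^{\gr}(K)=H_2^{\gr}(K)=0$ \cite{Steinberg}. Let $A_1$ be the free abelian group on $x_3,\ldots,x_m$, and let $L_1\subset A_1$ be generated by the elements $s_\lambda=x_\lambda^{t_\lambda}$ with $\lambda\ge3$. Put $L=L_0\times L_1$ and
\[
 \Gamma'=P_0\times K\times L_1,\qquad
 \Gamma''=E\times L_0\times A_1,\qquad
 \Gamma=\Gamma'*_{E\times L}\Gamma''.
\]
Here $E\times L$ is a subgroup of $\Gamma''$ in the evident way, and is embedded in $\Gamma'$ by
\[
 (e,l_0,l_1)\longmapsto(\rho(e)l_0,\,e,\,l_1).
\]
Extend $\varepsilon$ from $P_0$ to a homomorphism $\Gamma\to\ZZ^m$ by sending $K$ and $E$ to zero and $x_\lambda$ to $u_\lambda$. This is consistent because $\rho(E)\subset N_0$. The subgroup $L$ is central and $\Gamma/L$ is an amalgam of two finite groups, so $\Gamma$ is marked. It is normally generated by the $x_\lambda$ and $K$.

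\smallskip
\emph{Step 3: the cohomology class.}
Let $\varepsilon_T\in H^{n-2}(A_1;\ZZ)$ be the cup product of the coordinate functions dual to $x_3,\ldots,x_n$. Let $\sigma_T\in H^{n-2}(L_1;\ZZ)$ be the corresponding product for $s_3,\ldots,s_n$. Then $\varepsilon_T$ restricts to $t_T\sigma_T$. Pulling back cross products along the projections to $P_0\times L_1$ and $E\times A_1$, define
\[
 \varphi'=\varphi_0\times\sigma_T\in\HH^n(\Gamma'),
 \qquad
 \varphi''=\psi\times\varepsilon_T\in\HH^n(\Gamma'').
\]
To compare these on $E\times L$, consider the pullback of $\varphi_0$ along $(e,l_0)\mapsto\rho(e)l_0$, as a homomorphism on
\[
 H_2^{\gr}(E\times L_0)=H_2^{\gr}(E)\oplus\bigl(H_1^{\gr}(E)\otimes L_0\bigr)\oplus\Lambda^2L_0.
\]
On the first summand it is $t_T\psi$, by~\eqref{eq:division}. It vanishes on the second summand, because $\rho(e)\in[P_0,P_0]$ implies $l_0\wedge\rho(e)=0$. It vanishes on the third by Lemma~\ref{lem:two-orbits}(2). Hence $\varphi'$ and $\varphi''$ both restrict to $t_T(\psi\times\sigma_T)$, and they extend to a class $\varphi\in\HH^n(\Gamma)$. Since $\varphi_0$ vanishes on $L_0$, the class $\varphi$ vanishes on $K\times L\subset\Gamma'$.

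The class $y=x_T\wedge\beta\in H_n^{\gr}(\Gamma)$, formed in $\Gamma''$, satisfies
\[
 \varphi(y)=\pm\psi(\beta)=\pm1/t_S,\qquad \varepsilon_*y=0.
\]
By the K\"unneth formula, $H_2^{\gr}(P_0\times K)=H_2^{\gr}(P_0)$. The classes $\beta$ and $b$ therefore have the same image in $H_2^{\gr}(\Gamma)$.

\smallskip
\emph{Step 4: the quandle.}
Apply Proposition~\ref{prop:realization} with $E_1=K$ and $J=1$, and let $X=X(P)$. The image of $\beta$ in $H_2^{\gr}(P)$ is $x_1\wedge f(w_2)+x_2\wedge f(w_1)$. It belongs to $\Img\eta_*$ by the degree-one case of Proposition~\ref{prop:cycles}(2). The elements $x_\lambda$, $\lambda\in T$, commute with one another and with $f(E)$. The degree-two case of the same proposition thus gives $\alpha\in H_n^\R(X)$ with
\[
 \eta_*c_{n*}(\alpha)=f_*y.
\]
Now $(\varepsilon_X)_*c_{n*}(\alpha)=\varepsilon_*y=0$, so $c_{n*}(\alpha)$ has finite order by~\eqref{eq:factorization}. Since $\varphi_P(f_*y)=\pm1/t_S$, this order is divisible by $t_S$. A suitable multiple of $c_{n*}(\alpha)$ has order exactly $t_S$.
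\end{proof}

The final assertion of Theorem~\ref{thm:sharp} follows. For $D_{n-1}$ it is part (1), which also covers $\prod_\lambda t_\lambda$, since this product equals $D_{n-1}$ when $n>m$. By part (2), an integer that annihilates $\Tor(\Img c_{n*})$ for all finite quandles with the given orbit types is divisible by every $t_S$ with $|S|\le n$, and hence by $D_n$.

\section{Further consequences}

We conclude by deciding when the type alone is an annihilator, and by specializing to the second homology of the associated group.

\begin{corollary}
If the orbit types of a rack $X$ of finite type $t$ are pairwise coprime, then $t$ annihilates $\Tor(\Img c_{n*})$ for all $n\ge2$. Conversely, suppose that $t_1,\ldots,t_m$ are not pairwise coprime, and put $t=\lcm(t_1,\ldots,t_m)$. Then for every $n\ge3$ there is a finite quandle with these orbit types for which $tc_{n*}$ is nonzero on a torsion class.
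\end{corollary}

\begin{proof}
In the first case every $t_S$ divides $t$, so $D_n=t$ and Theorem~\ref{thm:main}(2) applies. In the second case, let $\ell$ be a prime dividing two of the orbit types. Choose $\lambda$ such that $t_\lambda$ has maximal $\ell$-adic valuation, and choose $\mu\ne\lambda$ with $\ell\mid t_\mu$. Then $t_\lambda t_\mu$ divides $D_{n-1}$ but not $t$, and Theorem~\ref{thm:sharp}(1) applies.
\end{proof}

Nosaka showed that $t^2$ annihilates $\Tor H_2^{\gr}(\As(X))$ \cite[Theorem~6.4]{NosakaType}. The next result refines this bound, and shows that it is optimal among bounds that depend only on $t$.

\begin{corollary}[The second homology of the associated group]
For every rack $X$ of finite type,
\[
 D_2\,\Tor H_2^{\gr}(\As(X))=0.
\]
For given $t_1,\ldots,t_m$, no smaller positive integer has this property for all finite quandles with these orbit types. In particular, for each $t$ there is a finite quandle $X$ of type $t$ with two orbits such that $H_2^{\gr}(\As(X))$ contains an element of order $t^2$.
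\end{corollary}

\begin{proof}
By Hopf's theorem, $c_{2*}$ is surjective. Apply Theorems~\ref{thm:main}(2) and~\ref{thm:sharp}(2) with $n=2$.
\end{proof}

\end{document}
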